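\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\de}{\coloneqq}
\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}[1]{\,\mathrm{d}#1}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nr}[2]{\left\langle #1\right\rangle_{#2}}

\title[Explicit form of Jutila's estimate]{An explicit form of Jutila's zero density estimate near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N(\sigma,T)$ count the zeros $\beta+\ie\gamma$ of the Riemann zeta-function with $\beta>\sigma$ and $0<\gamma\leq T$. We prove that $N(\sigma,T)\leq T^{1-(\sigma-1/2)}\log T$ for all $T\geq1$ and $\sigma\in[1/2,1]$. In Simoni\v{c}'s explicit version of Selberg's theorem, our result raises the coefficient $1/4$ in the exponent to $1$ and lowers the leading constant from $10395.2$ to $2$. It also extends explicitly to short intervals. Without computing the constant, we further show that $N(\sigma,T+H)-N(\sigma,T-H)\ll_{\varepsilon}H^{4(1-\sigma)/(3-2\sigma)}\log T$ for $T^{27/82+\varepsilon}\leq H\leq T$.
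\end{abstract}

\maketitle

\section{Introduction}

We write $\rho=\beta+\ie\gamma$ for the nontrivial zeros of the Riemann zeta-function and count them with multiplicity. There are $N(T)$ of them with $0<\gamma\leq T$, and $N(\sigma,T)$ of these have $\beta>\sigma$. Hasanalizade, Shen and Wong \cite{HSW} proved that
\begin{equation}
\label{eq:RvM}
\left|N(T)-\frac{T}{2\pi}\log\frac{T}{2\pi e}\right|\leq 0.1038\log T+0.2573\log\log T+9.3675
\end{equation}
for $T\geq e$, and Platt and Trudgian \cite{PT} verified that $\beta=1/2$ whenever $|\gamma|\leq3\cdot10^{12}$. For $\sigma\geq1/2$ the functional equation gives the trivial bound $N(\sigma,T)\leq\frac12N(T)\sim\frac{1}{4\pi}T\log T$.

Ingham's estimate $N(\sigma,T)\ll T^{3(1-\sigma)/(2-\sigma)}\log^5T$, see \cite{Ingham}, improves on this for every fixed $\sigma>1/2$, but it says nothing when $\sigma-1/2$ is of order $1/\log T$. On that scale one needs a bound with a single logarithm,
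\begin{equation}
\label{eq:shape}
N(\sigma,T)\ll T^{1-c\left(\sigma-\frac12\right)}\log T.
\end{equation}
Selberg \cite{Selberg} obtained $c=1/4$, Jutila \cite{Jutila} obtained every $c<1$, and Conrey \cite{Conrey} announced every $c<8/7$, see also \cite{Baluyot}. The value $c=2$ would settle the Density Conjecture.

The only explicit form of \eqref{eq:shape} that we know of is due to Simoni\v{c} \cite[Theorem 1]{Simonic}. For $T\geq3.0610046\cdot10^{10}$ and $\sigma\in[1/2,0.831]$ he proved
\begin{multline}
\label{eq:Sim}
N(\sigma,2T)-N(\sigma,T)\leq 10395.2\,T^{1-\frac14\left(\sigma-\frac12\right)}\log T\\
+1.104\log^2T+0.173\log T\log\log T+0.51\log T.
\end{multline}
More recently, Chourasiya and Simoni\v{c} \cite[Corollary 1]{CS} made Ingham's estimate explicit. For instance, they showed that
\begin{equation}
\label{eq:CS}
N(\sigma,T)\leq 8.185\,T^{\frac{3(1-\sigma)}{2-\sigma}}(\log T)^{\frac{7-5\sigma}{2-\sigma}}+9.461\log^2T+167.8\log T
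\end{equation}
for $\sigma\in[1/2,5/8]$ and $T\geq3\cdot10^{12}$. Explicit results designed for the neighbourhood of the one-line can be found in \cite{KLN} and, for short intervals, in \cite{Fiori}.

Our main result gives $c=1$ in \eqref{eq:shape} with implied constant $1$. Let $\cN(\sigma;t_0,H)$ be the number of nontrivial zeros with $\beta>\sigma$ and $|\gamma-t_0|\leq H$.

\begin{theorem}
\label{thm:main}
Let $T\geq1$, $|t_0|\leq T$, $\sqrt T\leq H\leq T$ and $\sigma\in[1/2,1]$. Then
\[
\cN(\sigma;t_0,H)\leq 2H\left(\frac{H^2}{T}\right)^{-\left(\sigma-\frac12\right)}\log T.
\]
\end{theorem}

Taking $H=T$, first with $t_0=0$ and then with $t_0=T$, we get the following.

\begin{corollary}
For all $T\geq1$ and $\sigma\in[1/2,1]$ we have
\begin{gather}
N(\sigma,T)\leq T^{1-\left(\sigma-\frac12\right)}\log T,\label{eq:global}\\
N(\sigma,2T)-N(\sigma,T)\leq 2\,T^{1-\left(\sigma-\frac12\right)}\log T.\label{eq:dyadic}
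\end{gather}
\end{corollary}

Inequality \eqref{eq:dyadic} improves \eqref{eq:Sim} in the exponent, the constant and the range. The right-hand side of \eqref{eq:Sim} is below $\frac1{4\pi}T\log T$ only if $(\sigma-1/2)\log T>47$, which forces $T>10^{61}$. For \eqref{eq:global} it is enough that $(\sigma-1/2)\log T>2.54$. Moreover, \eqref{eq:global} is sharper than \eqref{eq:CS} whenever $\sigma\leq5/8$ and $\sigma-1/2\leq4\log\log T/\log T$, and the gain is of order $\log^2T$ if $\sigma-1/2\ll1/\log T$. On the other hand, we have not reached $c=2$, nor made any $c>1$ explicit, and \eqref{eq:CS} remains the better bound for fixed $\sigma>1/2$ and large $T$.

For $H\geq T^{1/2+\varepsilon}$, Selberg \cite[Theorem 1]{Selberg} proved a bound of the same form as Theorem \ref{thm:main}, with a quarter of our exponent and an unspecified constant. In shorter intervals, Karatsuba and Korol\"{e}v \cite[Theorem 1]{KK} obtained
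\[
N(\sigma,T+H)-N(\sigma,T-H)\leq13HT^{-\frac{\varepsilon}{5}\left(\sigma-\frac12\right)}\log T
\]
for $H=T^{27/82+\varepsilon}$, $0<\varepsilon<0.001$ and $T\geq T_0(\varepsilon)$. In each of these results the saving fades away as $H$ approaches the lower end of its range. Our second theorem, which is not explicit, has no such loss.

\begin{theorem}
\label{thm:short}
Let $\varepsilon>0$, $T\geq2$ and $T^{27/82+\varepsilon}\leq H\leq T$. Uniformly for $\sigma\in[1/2,1]$,
\[
N(\sigma,T+H)-N(\sigma,T-H)\ll_\varepsilon H^{\frac{4(1-\sigma)}{3-2\sigma}}\log T\leq H^{1-\left(\sigma-\frac12\right)}\log T.
\]
\end{theorem}

The exponent goes back to Titchmarsh \cite{Tit29}, and it is known in short intervals with a higher power of the logarithm, see \cite{Zhan}. The point of Theorem \ref{thm:short} is the single logarithm.

As in \cite{Selberg} and \cite{Simonic}, we count zeros by means of a mollified second power moment. For Theorem \ref{thm:main} we weight this moment by a Poisson kernel. It can then be evaluated without the approximate functional equation, and the error term admits a mollifier of length $H/\sqrt T$ (Section \ref{sec:moment}). The same kernel occurs in the Poisson--Jensen formula, so no bounds for arguments are needed (Section \ref{sec:density}). For Theorem \ref{thm:short} we construct a mollifier longer than $H$, for which the first absolute moment is bounded (Section \ref{sec:short}).

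\section{Explicit second power moment with the Poisson weight}
\label{sec:moment}

For $z=H+\ie t_0$ with $H>0$ consider the probability density
\[
P_z(t)\de\frac1\pi\cdot\frac{H}{H^2+(t-t_0)^2}.
\]
This section is devoted to the following bound.

\begin{proposition}
\label{prop:moment}
Let $1/2<\alpha<1$, $H\geq10$ and $r\de|z|/(H-2)$. Let $M(s)=\sum_{d\leq X}\lambda_dd^{-s}$ have real coefficients. Then
\begin{equation}
\label{eq:moment}
\int_\R\left|(\zeta M)(\alpha+\ie t)\right|^2P_z(t)\dif t\leq\zeta(2\alpha)\sum_{d_1,d_2\leq X}\frac{\lambda_{d_1}\lambda_{d_2}}{[d_1,d_2]^{2\alpha}}+E_1+E_2,
\end{equation}
where
\begin{gather*}
E_1\de\frac{\zeta(2\alpha+1)\Gamma(2\alpha+2)(r+1)\left((\alpha+1)r+\alpha\right)}{3(H-2)^{2\alpha+1}}\Biggl(\sum_{d\leq X}d\,|\lambda_d|\Biggr)^2,\\
E_2\de\frac{2\left|M(1)M(2\alpha-1)\right|}{(1-\alpha)(H-1)}.
\end{gather*}
\end{proposition}

Asymptotic formulas for polynomials of length $T^{1/2-\varepsilon}$ are well known, see \cite{BCHB}. We borrow from Atkinson \cite{Atkinson} the idea of separating the diagonal in the region of absolute convergence and then continuing analytically. The observation that the second main term is non-positive, and so can be dropped, is Selberg's.

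\subsection{Setting of the proof.}
Put $\Phi(s)\de\zeta(s)M(s)$. Its Dirichlet coefficients are $b_n\de\sum_{d\mid n}\lambda_d$. For complex $u$ with $1/2<\Re u<2$ and $\Re u\neq1$ define
\[
I(u)\de\frac1{2\pi\ie}\int_{(0)}\Phi(u+w)\Phi(u-w)\frac{2z}{z^2-w^2}\dif w,
\]
where $\int_{(c)}$ is taken along $\Re w=c$. Since $\zeta(s)\ll|\Im s|^{1/3}$ for $\Re s\geq1/2$ and $|\Im s|\geq1$, this function is holomorphic on either side of the line $\Re u=1$. The function $|\Phi(\alpha+\ie t)|^2$ is even in $t$, and
\[
\Re\frac{z}{\pi(z^2+t^2)}=\frac{P_z(t)+P_z(-t)}2.
\]
Hence the left-hand side of \eqref{eq:moment} equals $\Re I(\alpha)$.

Let $1<\Re u<2$. For $y>0$ we have $\frac1{2\pi\ie}\int_{(0)}\frac{2zy^w}{z^2-w^2}\dif w=\min\{y,1/y\}^z$, so termwise integration gives
\begin{equation}
\label{eq:dissection}
I(u)=\sum_{n\geq1}\frac{b_n^2}{n^{2u}}+2\sum_{h\geq1}\sum_{n\geq1}b_nb_{n+h}\phi_h(n),\qquad\phi_h(x)\de\frac{x^{z-u}}{(x+h)^{z+u}}.
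\end{equation}

\subsection{The off-diagonal terms.}
The conditions $d_1\mid n$ and $d_2\mid n+h$ are compatible precisely when $(d_1,d_2)\mid h$. They then define one class $n_0$ modulo $D\de[d_1,d_2]$. Both $\phi_h$ and $\phi_h'$ vanish at $0$ and at infinity, so the Euler--Maclaurin formula reads
\[
\sum_{\substack{n\geq1\\ n\equiv n_0\ (\mathrm{mod}\ D)}}\phi_h(n)=\frac1D\int_0^\infty\phi_h(x)\dif x-\frac D2\int_0^\infty B_2\left(\left\{\frac{x-n_0}D\right\}\right)\phi_h''(x)\dif x,
\]
where the Bernoulli polynomial satisfies $|B_2|\leq1/6$ on $[0,1]$. Since $\phi_h(x)=h^{-2u}\phi_1(x/h)$, the first integral is $h^{1-2u}\mathrm B(z-u+1,2u-1)$, with $\mathrm B$ the beta function. Summing over $h$, $d_1$ and $d_2$, we find from \eqref{eq:dissection} that $I(u)=S(u)$ for $1<\Re u<2$, where
\begin{multline*}
S(u)\de\zeta(2u)\sum_{d_1,d_2}\frac{\lambda_{d_1}\lambda_{d_2}}{[d_1,d_2]^{2u}}\\
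+2\,\mathrm B(z-u+1,2u-1)\zeta(2u-1)\sum_{d_1,d_2}\frac{\lambda_{d_1}\lambda_{d_2}}{d_1d_2}(d_1,d_2)^{2-2u}+R(u).
\end{multline*}
Here $R(u)$ collects the terms with $B_2$. Estimating them in absolute value gives
\begin{equation}
\label{eq:R}
|R(u)|\leq\frac{\zeta(2\Re u+1)}{6}\Biggl(\sum_{d\leq X}d\,|\lambda_d|\Biggr)^2\int_0^\infty|\phi_1''(x)|\dif x.
\end{equation}
The series defining $R(u)$ converges locally uniformly in the whole strip $1/2<\Re u<2$. Thus $R$ is holomorphic and satisfies \eqref{eq:R} there.

Now take $u=\alpha$ and put $q\de z-\alpha$. Then $|q|,|q-1|\leq|z|$ and
\[
\phi_1''(x)=\phi_1(x)\,\frac{q(q-1)-2(2\alpha+1)qx+2\alpha(2\alpha+1)x^2}{x^2(1+x)^2}.
\]
For $a>0$ and $b\geq1$ we have $\mathrm B(a,b)=\int_0^\infty e^{-ay}(1-e^{-y})^{b-1}\dif y\leq\Gamma(b)a^{-b}$. Therefore, for $j\in\{0,1,2\}$,
\[
\int_0^\infty\frac{x^j|\phi_1(x)|}{x^2(1+x)^2}\dif x=\mathrm B(H-\alpha+j-1,2\alpha+3-j)\leq\frac{\Gamma(2\alpha+3-j)}{(H-2)^{2\alpha+3-j}}.
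\]
It follows that
\[
\int_0^\infty|\phi_1''(x)|\dif x\leq\frac{2\Gamma(2\alpha+2)}{(H-2)^{2\alpha+1}}\left((\alpha+1)r^2+(2\alpha+1)r+\alpha\right),
\]
and \eqref{eq:R} yields $|R(\alpha)|\leq E_1$.

\subsection{Proof of Proposition \ref{prop:moment}.}
The integrand of $I(u)$ has residues $\Pi(u)$ and $-\Pi(u)$ at $w=1-u$ and $w=u-1$, respectively, where
\[
\Pi(u)\de M(1)M(2u-1)\zeta(2u-1)\frac{2z}{z^2-(1-u)^2}.
\]
The same integral, taken along $\Re w=1/4$, is holomorphic for $3/4<\Re u<5/4$. It equals $I(u)-\Pi(u)=S(u)-\Pi(u)$ if $\Re u>1$, and $I(u)+\Pi(u)$ if $\Re u<1$. By analytic continuation,
\[
I(u)=S(u)-2\Pi(u)\qquad\text{for }1/2<\Re u<1.
\]
For $0<y<1$ the formula $\zeta(y)=\frac y{y-1}-y\int_1^\infty\{x\}x^{-y-1}\dif x$ shows that $-\frac1{1-y}<\zeta(y)<0$. Also $|2z/(z^2-(1-\alpha)^2)|\leq2/(H-1)$ by partial fractions. Hence $|2\Pi(\alpha)|\leq E_2$.

It remains to see that the second term of $S(\alpha)$ has non-positive real part. We have just noted that $\zeta(2\alpha-1)<0$. The binomial series gives
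\[
\mathrm B(z-\alpha+1,2\alpha-1)=\sum_{k\geq0}\frac{\Gamma(k+2-2\alpha)}{k!\,\Gamma(2-2\alpha)}\cdot\frac1{z-\alpha+1+k},
\]
and each term has positive real part. Finally, put $\varphi_y(k)\de k^y\prod_{p\mid k}(1-p^{-y})$, so that $n^y=\sum_{k\mid n}\varphi_y(k)$. Then
\[
\sum_{d_1,d_2}\frac{\lambda_{d_1}\lambda_{d_2}}{d_1d_2}(d_1,d_2)^{2-2\alpha}=\sum_{k\leq X}\varphi_{2-2\alpha}(k)\Biggl(\sum_{k\mid d}\frac{\lambda_d}d\Biggr)^2\geq0.
\]
This proves Proposition \ref{prop:moment}. \qed

\section{Explicit zero density result}
\label{sec:density}

\subsection{The mollifier.}
Let $\alpha>1/2$ and $X\geq1$. For $d\leq X$ we use Selberg's coefficients
\begin{equation}
\label{eq:lambda}
\lambda_d\de\frac{\mu(d)d^{2\alpha}}{\varphi_{2\alpha}(d)}\cdot\frac{G_d(X/d)}{G_1(X)},\qquad G_d(y)\de\sum_{\substack{k\leq y\\(k,d)=1}}\frac{\mu^2(k)}{\varphi_{2\alpha}(k)}.
\end{equation}

\begin{lemma}
\label{lem:selberg}
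We have $\lambda_1=1$, $|\lambda_d|\leq\mu^2(d)$ and
\[
\zeta(2\alpha)\sum_{d_1,d_2\leq X}\frac{\lambda_{d_1}\lambda_{d_2}}{[d_1,d_2]^{2\alpha}}\leq\frac1{1-X^{1-2\alpha}}.
\]
\end{lemma}

\begin{proof}
Clearly $\lambda_1=1$. For squarefree $d$, sorting the terms of $G_1(X)$ by $j=(k,d)$ gives the usual sieve inequality
\[
G_1(X)=\sum_{j\mid d}\frac{G_d(X/j)}{\varphi_{2\alpha}(j)}\geq\frac{d^{2\alpha}}{\varphi_{2\alpha}(d)}G_d(X/d),
\]
so $|\lambda_d|\leq1$. By Selberg's identity, see \cite[Section 4.1]{Simonic}, the double sum equals $1/G_1(X)$. For squarefree $k$, the quantity $1/\varphi_{2\alpha}(k)$ is the sum of $n^{-2\alpha}$ over all $n$ having the same prime factors as $k$. Thus $G_1(X)\geq\sum_{n\leq X}n^{-2\alpha}$. With $Y\de\lfloor X\rfloor+1$ we have
\[
\sum_{n>X}n^{-2\alpha}\leq\sum_{j\geq1}Y(jY)^{-2\alpha}\leq X^{1-2\alpha}\zeta(2\alpha),
\]
and therefore $G_1(X)\geq(1-X^{1-2\alpha})\zeta(2\alpha)$.
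\end{proof}

\subsection{A zero-counting lemma.}
We replace Littlewood's lemma by the Poisson--Jensen inequality for a half-plane. For an earlier use of this formula in connection with $\zeta(s)$, see \cite{BSY}.

\begin{lemma}
\label{lem:count}
Let $1/2<\alpha<\sigma\leq1$ and $z=H+\ie t_0$ with $H\geq10$. Let $g(s)$ be holomorphic for $\Re s\geq\alpha$, apart from a pole of order at most $k$ at $s=1$, and of polynomial growth at infinity. Assume that $g(\alpha+z)\neq0$, and that each zero of $\zeta$ in this half-plane is a zero of $g$ of at least the same multiplicity. Then
\[
\frac{\sigma-\alpha}{H+1}\,\cN(\sigma;t_0,H)\leq\int_\R\log|g(\alpha+\ie t)|P_z(t)\dif t-\log|g(\alpha+z)|+\frac k{H-1}.
\]
\end{lemma}

\begin{proof}
For $\Re w>\alpha$ the factor $\mathfrak b_w(s)\de(s-w)/(s+\bar w-2\alpha)$ has modulus one on $\Re s=\alpha$. Put $g_1\de g\,\mathfrak b_1^k/\prod_\rho\mathfrak b_\rho$, where the product runs over the zeros counted by $\cN(\sigma;t_0,H)$. Then $g_1$ is holomorphic and of polynomial growth for $\Re s\geq\alpha$, whence
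\[
\log|g_1(\alpha+z)|\leq\int_\R\log|g_1(\alpha+\ie t)|P_z(t)\dif t=\int_\R\log|g(\alpha+\ie t)|P_z(t)\dif t.
\]
For each of these zeros $y\de\beta-\alpha$ lies in $(\sigma-\alpha,1/2)$, and so
\[
-\log|\mathfrak b_\rho(\alpha+z)|=\operatorname{artanh}\frac{2Hy}{H^2+y^2+(\gamma-t_0)^2}\geq\frac{2Hy}{2H^2+1/4}\geq\frac{\sigma-\alpha}{H+1}.
\]
Finally, $-\log|\mathfrak b_1(\alpha+z)|=\log\left|1+\frac{2-2\alpha}{z-1+\alpha}\right|\leq\frac1{H-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}.}
Write $\cN\de\cN(\sigma;t_0,H)$, $L\de\log T$, $U\de H^2/T$ and $\eta\de\sigma-1/2$. If $T\leq1.5\cdot10^{12}$, then $\cN=0$ by \cite{PT}. We may thus assume that $L>28$ and $H\geq\sqrt T>10^6$.

For heights in $[0,2T]$ the left-hand side of \eqref{eq:RvM} is less than $L$, and the derivative of the main term is at most $\frac1{2\pi}\log\frac T\pi$. By the symmetries of the zeros,
\[
\cN\leq\frac12\left(\frac H\pi\log\frac T\pi+2L\right)\leq\frac{HL}{2\pi}.
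\]
This proves the theorem when $U^\eta\leq4\pi$. From now on let $U^\eta>4\pi$, and define
\[
X\de\sqrt U,\qquad\alpha\de\sigma-\frac1{\log U},\qquad v\de\alpha-\frac12,\qquad x\de X^{1-2\alpha}=U^{-v}=eU^{-\eta}.
\]
Then $X>4\pi$, $0<v<1/2$ and $x<e/(4\pi)<0.2164$. We apply Proposition \ref{prop:moment} with the coefficients \eqref{eq:lambda}.

We begin with $E_1$. As $\lambda_d=0$ for $4\mid d$,
\[
\sum_{d\leq X}d\,|\lambda_d|\leq\frac{X(X+1)}2-\frac{X(X-4)}8=\frac38X^2+X\leq0.455X^2.
\]
From $|z|\leq\sqrt2\,T$ we get $r\leq1.415\,T/H$. Hence
\[
r+1\leq2.415\,\frac TH,\qquad(\alpha+1)r+\alpha\leq(2.6225+2.415v)\frac TH\leq2.623\,e^v\,\frac TH.
\]
Moreover, $\zeta(2\alpha+1)\leq1.645$ and $(H-2)^{-2\alpha-1}\leq1.0001H^{-2\alpha-1}$, while logarithmic convexity gives $\Gamma(3+2v)\leq2\cdot9^v$. Multiplying these bounds, and using $X^4T^2=H^4$ and $H^2=UT$, we obtain
\[
E_1\leq1.44\,(9e)^vH^{-2v}=1.44\,x\left(\frac{9e}T\right)^v.
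\]
Since $9e\leq T^{0.115}$ and $T^{-v}\leq U^{-v}=x$, the last factor is at most $x^{0.885}<0.2581$. Thus $E_1\leq0.372x$.

For $E_2$ we use $|M(1)|\leq1+L/2$, $|M(2\alpha-1)|\leq X^{2-2\alpha}(1+L/2)$ and $1-\alpha\geq1/L$. Since $X/H=e^{-L/2}$ and $L>28$, this gives
\[
E_2\leq2.001\,L\left(1+\frac L2\right)^2e^{-L/2}x\leq0.011x.
\]

Let $J$ be the left-hand side of \eqref{eq:moment}. By Lemma \ref{lem:selberg} we now have $J\leq(1-x)^{-1}+0.383x$, and therefore
\[
\log J\leq-\log(1-x)+0.383x(1-x)\leq1.383x+0.256x^2\leq1.44x.
\]
Here we used $-\log(1-x)\leq x+\frac{x^2}{2(1-x)}\leq x+0.639x^2$.

Apply Lemma \ref{lem:count} to $g=\zeta M$ with $k=1$. By the concavity of the logarithm, the integral in the lemma is at most $\frac12\log J\leq0.72x$. Also $|g(\alpha+z)-1|\leq\sum_{n\geq2}n^{1-H}\leq1/(2H)$. Consequently
\[
\cN\leq(H+1)\left(0.72\,e\,U^{-\eta}+\frac3H\right)\log U\leq1.96\,HU^{-\eta}\log U,
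\]
because $0.72e<1.958$ and $HU^{-\eta}\geq\sqrt T>10^6$. As $U\leq T$, the theorem follows. \qed

\section{Zero density result in shorter intervals}
\label{sec:short}

In this section we prove Theorem \ref{thm:short}. We may assume that $\varepsilon\leq1/100$ and that $T$ is large in terms of $\varepsilon$. Implied constants depend at most on $\varepsilon$. We set
\[
L\de\log T,\qquad\delta\de\frac1L,\qquad\alpha_0\de\frac12+\delta,\qquad X\de T^{\varepsilon/10},\qquad z\de H+\ie T.
\]
The theorem will follow from the existence of a long mollifier which loses no logarithms.

\begin{proposition}
\label{prop:long}
There is a Dirichlet polynomial $M$ for which $f\de1-\zeta M$ satisfies
\[
\int_\R|f(\alpha_0+\ie t)|P_z(t)\dif t\ll1,\qquad\int_\R|f(1+\delta+\ie t)|^2P_z(t)\dif t\ll\frac1H,
\]
and $f(s)\ll1/H$ for $\Re s\geq3$.
\end{proposition}

A direct application of the Cauchy--Schwarz inequality to $\zeta M$ costs a logarithm because of the small primes. We shall therefore build $M$ as a sum of products $m_jN_j$, where $m_j$ is short and removes the effect of the primes up to about $T^{2^{-j}}$. Treating the primes scale by scale is familiar from the work on sharp moment bounds, see \cite{Harper} and \cite{HRS}. Here a telescoping identity takes the place of the decomposition of the range of integration used there.

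\subsection{Some lemmas.}

\begin{lemma}
\label{lem:mean}
If $\sum_n|c_n|<\infty$, then
\[
\int_\R\Bigl|\sum_{n\geq1}c_nn^{-\ie t}\Bigr|^2P_z(t)\dif t\leq\sum_{n\geq1}|c_n|^2\left(1+\frac{2n}{H-1}\right).
\]
\end{lemma}

\begin{proof}
We have $\left|\int_\R(m/n)^{\ie t}P_z(t)\dif t\right|=\min\{m/n,n/m\}^H$. Comparison with an integral shows that the sum of this over $m$ is at most $1+2n/(H-1)$. Now use $2|c_mc_n|\leq|c_m|^2+|c_n|^2$.
\end{proof}

Let $\psi$ be a random completely multiplicative function whose values at the primes are independent and uniformly distributed on the unit circle. For a Dirichlet series $F(s)=\sum_nc_nn^{-s}$ define
\[
\nr Fq\de\Bigl(\mathbb E\Bigl|\sum_{n\geq1}c_n\psi(n)n^{-\alpha_0}\Bigr|^q\Bigr)^{1/q},\qquad q\in\{2,4,8\},
\]
the series being convergent in mean square. Thus $\nr F2^2=\sum_n|c_n|^2n^{-2\alpha_0}$. These norms increase with $q$ and obey the inequalities of H\"older and Minkowski. We need M.~Riesz's theorem in the following form: every partial sum $F^*$ of $F$ satisfies
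\begin{equation}
\label{eq:riesz}
\nr{F^*}4\ll\nr F4
\end{equation}
with an absolute constant, see \cite[Theorem 8.7.2]{Rudin} and \cite{AOS}. We write $Z_u(s)\de\zeta(s+u)$.

\begin{lemma}
\label{lem:ratio}
For $\Re u\geq0$ and $\Re v\geq0$ we have
\[
\nr{Z_u/Z_v}8\ll\left(\frac{|u+\bar v+2\delta|^2}{(\Re u+\delta)(\Re v+\delta)}\right)^2.
\]
\end{lemma}

\begin{proof}
The first Lebedev--Milin inequality \cite[Section 5.1]{Duren} states that the mean square of $\exp\left(\sum_{k\geq1}c_ky^k\right)$ on $|y|=1$ is at most $\exp\left(\sum_{k\geq1}k|c_k|^2\right)$. For each prime $p$ we apply it to the fourth power of the Euler factor, that is, with $c_k=\frac4k\left(p^{-k(\alpha_0+u)}-p^{-k(\alpha_0+v)}\right)$. Multiplying over $p$, we get by independence
\[
\nr{Z_u/Z_v}8^8\leq\left(\frac{\zeta(1+2\delta+2\Re u)\,\zeta(1+2\delta+2\Re v)}{|\zeta(1+2\delta+u+\bar v)|^2}\right)^{16}.
\]
Now use $\zeta(1+y)\leq(1+y)/y$ for $y>0$, and $1/\zeta(1+w)\ll|w|/(1+\Re w)$ for $\Re w>0$. The latter is a weak form of the classical bound for $1/\zeta$, see \cite[Section 3.6]{Titchmarsh}.
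\end{proof}

For $a\geq\delta$ we introduce the short mollifier $m_a$ and the product $V_a$ by
\[
m_a(s)\de\sum_{d\leq X}\frac{\mu(d)}{d^{s+a}}\left(1-\left(\frac dX\right)^a\right)^5,\qquad V_a\de Z_am_a.
\]

\begin{lemma}
\label{lem:short}
For $a\geq\delta$ and $\Re u\geq0$ we have
\[
\nr{V_a-1}8\ll X^{-a/2},\qquad\nr{Z_um_a}4\ll(aL)^2(1+|u|L)^4.
\]
\end{lemma}

\begin{proof}
Put
\[
K(w)\de\int_0^1(1-y^a)^5y^{w-1}\dif y=\frac{120a^5}{w(w+a)\cdots(w+5a)}.
\]
We apply Mellin inversion and move the line of integration past the pole at $w=0$. Coefficient by coefficient, this gives
\[
V_a=1+\frac1{2\pi\ie}\int_{(-a/2)}\frac{Z_a}{Z_{a+w}}X^wK(w)\dif w.
\]
On this line $K(w)\ll a^5|w|^{-6}$, and $\nr{Z_a/Z_{a+w}}8\ll(|w|/a)^4$ by Lemma \ref{lem:ratio}. Minkowski's inequality yields the first bound. In particular $\nr{V_a}8\ll1$. The second bound now follows from $\nr{Z_um_a}4\leq\nr{Z_u/Z_a}8\nr{V_a}8$ and Lemma \ref{lem:ratio}.
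\end{proof}

\subsection{Second power moment with a short mollifier.}
The lower bound for $H$ is dictated by the next lemma. Its off-diagonal terms are treated as in Karatsuba's work \cite{Karatsuba}.

\begin{lemma}
\label{lem:twisted}
For $a\geq\delta$ we have $\int_\R|(\zeta m_a)(\alpha_0+\ie t)|^2P_z(t)\dif t\ll(aL)^4$.
\end{lemma}

\begin{proof}
The coefficients of $m_a$ are real and at most $1$ in absolute value. If $|t-T|\geq T/2$, then $P_z(t)\ll P_T(t)$. By Proposition \ref{prop:moment}, with $T$ in place of $z$, and by Lemma \ref{lem:short}, these $t$ contribute $\ll\nr{Z_0m_a}2^2+1\ll(aL)^4$. Put $H_1\de T^{27/82+\varepsilon}\leq H$. The weight $P_z$ varies by a bounded factor on intervals of length $H_1$. So it suffices to show that
\begin{equation}
\label{eq:local}
\frac1{H_1}\int_{T_1}^{T_1+H_1}|(\zeta m_a)(\alpha_0+\ie t)|^2\dif t\ll(aL)^4\qquad\text{for }\frac T2\leq T_1\leq\frac{3T}2.
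\end{equation}

Let $s=\alpha_0+\ie t$ with $T_1\leq t\leq T_1+H_1$. For $|\xi|\leq1$ put $x\de X^\xi\sqrt{t/(2\pi)}$ and $y\de X^{-\xi}\sqrt{t/(2\pi)}$. The approximate functional equation \cite[(4.12.4)]{Titchmarsh} gives
\[
\zeta(s)=\sum_{n\leq x}n^{-s}+\chi(s)\sum_{n\leq y}n^{s-1}+O\left(T^{-1/5}\right),\qquad\chi(s)\ll1.
\]
We average over $\xi$ against a fixed smooth even probability density $\varrho$ supported in $[-1,1]$. Both sums then carry the weight $W(n)+O(H_1/T)$, where $W(n)$ is the $\varrho$-measure of the set of $\xi$ with $n\leq X^\xi\sqrt{T_1/(2\pi)}$. Conjugating the second sum, we obtain
\[
\zeta(s)\ll|A_0(s)|+|A_{2\delta}(s)|+T^{-1/5},\qquad A_\nu(s)\de\sum_{n\geq1}W(n)n^{\nu-s}.
\]
The last term contributes $O(1)$ to \eqref{eq:local}, since $m_a(s)\ll\sqrt X$.

Let $\nu\in\{0,2\delta\}$ and write $(A_\nu m_a)(s)=\sum_nc_nn^{-s}$. The $c_n$ are real and vanish for $n>\sqrt TX^2$. Majorising the interval by a Fej\'er kernel, we see that the mean of $|A_\nu m_a|^2$ over it is
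\begin{equation}
\label{eq:fejer}
\ll\sum_{n,n'}\frac{c_nc_{n'}}{(nn')^{\alpha_0}}\left(\frac{n'}n\right)^{\ie T_1}\max\left\{0,1-H_1\left|\log\frac{n'}n\right|\right\}.
\end{equation}
The diagonal is $\nr{A_\nu m_a}2^2$. By Mellin inversion, $A_\nu=\frac1{2\pi\ie}\int_{(2\delta)}Z_{w-\nu}\widetilde W(w)\dif w$ coefficientwise, where
\[
\widetilde W(w)\de\frac1w\left(\frac{T_1}{2\pi}\right)^{w/2}\int_{-1}^1\varrho(\xi)X^{\xi w}\dif\xi\ll\frac{L}{(1+|w|L)^{6}}\qquad(\Re w=2\delta).
\]
Minkowski's inequality and Lemma \ref{lem:short} now give $\nr{A_\nu m_a}2\ll(aL)^2$.

Off the diagonal we may take $n'=n+h$ with $h\geq1$. We split $n$ into dyadic ranges $N<n\leq2N$, so that $h\leq4N/H_1$ and $H_1/4\leq N\leq\sqrt TX^2$. We then open $c_n$ and $c_{n+h}$, and fix the divisors $d_1\mid n$ and $d_2\mid n+h$ which come from $m_a$. Now $n$ runs over at most one class $n_0$ modulo $D\de[d_1,d_2]\leq X^2$, with $0\leq n_0<D$. The factor multiplying $(1+h/n)^{\ie T_1}$ is a product of boundedly many monotonic functions of $n$. Its size and total variation are $O(1/N)$.

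Write $n=n_0+Dk$. As a function of $k$, the phase $-\frac{T_1}{2\pi}\log(1+h/n)$ has derivative asymptotic to $T_1h/(2\pi Dk^2)$, and the corresponding statement holds for the higher derivatives. The exponent pair $(11/30,16/30)=BA^3B(0,1)$, see \cite[Chapter 3]{GK}, therefore bounds the sum of $(1+h/n)^{\ie T_1}$ over this class, in any subinterval of $(N,2N]$, by
\[
\ll\left(\frac{DTh}{N^2}\right)^{11/30}N^{16/30}+\frac{N^2}{Th}.
\]
After partial summation, the off-diagonal part of \eqref{eq:fejer} is
\[
\ll X^2\sum_N\left(\frac{(X^2T)^{11/30}N^{1/6}}{H_1^{41/30}}+\frac{NL}T\right)\ll\frac{X^4T^{27/60}}{H_1^{41/30}}+\frac{X^4L}{\sqrt T}\ll1.
\]
This proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:long}.}
For $j\geq1$ put $a_j\de2^j\delta$, and abbreviate $m_{a_j}$ and $V_{a_j}$ to $m_j$ and $V_j$. Set $V_0\de0$ and define the Dirichlet series
\[
F_j\de\frac{Z_{a_j}}{Z_0}\left(V_{j+1}-V_{j-1}\right).
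\]
Then
\begin{equation}
\label{eq:telescope}
\sum_{j=1}^J\zeta m_jF_j=\sum_{j=1}^JV_j\left(V_{j+1}-V_{j-1}\right)=V_JV_{J+1}.
\end{equation}
By Lemma \ref{lem:short} this tends to $1$ coefficientwise as $J\to\infty$. Let $N_j$ be the partial sum of $F_j$ over $n\leq H$. By \eqref{eq:riesz} and Lemmas \ref{lem:ratio} and \ref{lem:short},
\begin{equation}
\label{eq:Nj}
\nr{N_j}2\leq\nr{N_j}4\ll\nr{Z_{a_j}/Z_0}8\nr{V_{j+1}-V_{j-1}}8\ll4^j\exp\left(-\frac{\varepsilon2^j}{40}\right).
\end{equation}
Hence $M\de\sum_{j\geq1}m_jN_j$ converges to a Dirichlet polynomial of length at most $HX$. The series $\zeta m_jN_j$ and $\zeta m_jF_j$ have the same coefficients for $n\leq H$. So \eqref{eq:telescope} shows that $f=1-\zeta M$ has the form $\sum_{n>H}f_nn^{-s}$.

The Cauchy--Schwarz inequality, Lemmas \ref{lem:mean} and \ref{lem:twisted}, and \eqref{eq:Nj} give
\[
\int_\R|(\zeta M)(\alpha_0+\ie t)|P_z(t)\dif t\ll\sum_{j\geq1}4^j\nr{N_j}2\ll1,
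\]
which implies the first assertion. In the same way, Lemma \ref{lem:short} gives
\[
\Biggl(\sum_{n>H}\frac{|f_n|^2}{n^{1+2\delta}}\Biggr)^{1/2}\leq\nr{\zeta M}2\leq\sum_{j\geq1}\nr{Z_0m_j}4\nr{N_j}4\ll1.
\]
The second assertion follows from this by Lemma \ref{lem:mean}, and the third by the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Theorem \ref{thm:short}.}
We finish with the classical convexity argument, compare \cite[Chapter IX]{Titchmarsh}. For $\sigma\leq1/2+3\delta$ the theorem follows from \eqref{eq:RvM}. Otherwise put
\[
\alpha\de\sigma-\delta,\qquad\vartheta\de2(\alpha-\alpha_0)\in(0,1),\qquad q\de\frac2{2-\vartheta}\in(1,2).
\]
With $f$ from Proposition \ref{prop:long}, let $F(s)\de f(s)(s-1)/s$. For $\Re s\geq1/2$ this function is holomorphic and of polynomial growth, and $|F|\leq|f|$. Poisson's inequality for the strip $\alpha_0\leq\Re s\leq1+\delta$, see \cite[Chapter V, Lemma 4.2]{SW}, states that
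\begin{multline*}
\log|F(\alpha+\ie t)|\leq(1-\vartheta)\int_\R\log|F(\alpha_0+\ie t+\ie y)|\,\kappa_{1-\vartheta}(y)\dif y\\
+\vartheta\int_\R\log|F(1+\delta+\ie t+\ie y)|\,\kappa_\vartheta(y)\dif y,
\end{multline*}
where $\kappa_\theta(y)\de\theta^{-1}\sin(\pi\theta)/(\cosh2\pi y+\cos\pi\theta)$ is a probability density. By Jensen's inequality,
\begin{multline*}
|F(\alpha+\ie t)|^q\leq\left(\int_\R|f(\alpha_0+\ie t+\ie y)|\,\kappa_{1-\vartheta}(y)\dif y\right)^{(1-\vartheta)q}\\
\times\left(\int_\R|f(1+\delta+\ie t+\ie y)|^2\kappa_\vartheta(y)\dif y\right)^{\vartheta q/2},
\end{multline*}
and the two exponents add up to $1$. We have $\kappa_\theta(y)\ll e^{-|y|}$ for $|y|\geq1$, uniformly in $\theta\in(0,1)$, and $P_z(t-y)\ll(1+y^2)P_z(t)$. Thus $P_z*\kappa_\theta\ll P_z$. H\"older's inequality and Proposition \ref{prop:long} now yield
\begin{equation}
\label{eq:convex}
\int_\R|F(\alpha+\ie t)|^qP_z(t)\dif t\ll H^{-\frac\vartheta{2-\vartheta}}.
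\end{equation}

We apply Lemma \ref{lem:count} with $k=2$ to $g\de1-f^2=\zeta M(1+f)$. By Proposition \ref{prop:long} we have $\log|g(\alpha+z)|\ll1/H$. On the line $\Re s=\alpha$,
\[
\log|g(s)|\leq\log\left(1+|F(s)|^2\right)+2\log\left|\frac s{s-1}\right|\leq2|F(s)|^q+\log\left(1+\frac1{t^2}\right).
\]
The last term is integrable over $\R$ and $P_z\leq1/H$, so it contributes $O(1/H)$. Together with \eqref{eq:convex} this gives
\[
\cN(\sigma;T,H)\ll\left(H^{1-\frac\vartheta{2-\vartheta}}+1\right)L.
\]
Since $\vartheta=2\sigma-1-4\delta$, the exponent equals $4(1-\sigma)/(3-2\sigma)+O(1/L)$. This completes the proof. \qed

\end{document}
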